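\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
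\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Arbitrary sheaves twisted by general bundles on $\PP^2$]{The cohomology of an arbitrary sheaf twisted by a general stable bundle on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Kopper computed the cohomology of $V\te W$ when $V$ and $W$ are general stable bundles on $\PP^2$ and $\ch W$ is sufficiently divisible. We allow $V$ to be any coherent sheaf. The cohomology is then given by a formula in terms of a Bridgeland Harder--Narasimhan filtration of $V$, and we bound the divisibility that is needed by how special $V$ is. If $\ch W$ is divisible by $m$, then the formula holds outside a subset of codimension at least $m$ in every complete family of sheaves $V$. It holds for every $V$ with $\ext^1(V,V)<m$, and for every $V$ all of whose twists have $h^1<m$. We also show that no single value of $m$ works for all stable bundles $V$.
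\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many questions about sheaves on the complex projective plane come down to the cohomology of a tensor product $V\te W$ in which $W$ is a general stable bundle. When $V$ is an ideal sheaf, this is an interpolation problem. When $V$ moves in a moduli space and $\chi(V\te W)=0$, the cohomology decides whether $V$ is a base point of a linear system of theta divisors. In both situations the special sheaves $V$ matter as much as the general ones. Let $M(\bw)$ be the moduli space of Gieseker semistable sheaves of Chern character $\bw$.

\begin{problem}\label{prob}
Let $V$ be a coherent sheaf on $\PP^2$. Compute the cohomology of $V\te W$ for a general bundle $W\in M(\bw)$.
\end{problem}

The main theorem of Coskun, Huizenga and Kopper \cite[Theorem 1.2]{CHK} solves Problem \ref{prob} under two hypotheses: $V$ is a general stable bundle, and $\bw$ is sufficiently divisible. In this paper we remove the first hypothesis and show how the two can be traded against each other. Divisibility by $m$ suffices for all $V$ outside a locus of codimension at least $m$.

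\subsection{The formula and the main theorem}
Let $\bw$ be the Chern character of a stable sheaf of positive rank, with slope $\mu$ and discriminant $\Delta$. Its Serre dual $\bw^D$ has the same rank and discriminant and has slope $-\mu-3$. Call an integer $m\geq 1$ \emph{admissible} if there is a semistable vector bundle of character $m\bw$. Every $m\geq 2$ is admissible, and so is $m=1$ when $\bw$ is the character of a stable bundle.

Put $\beta=-\mu-\frac32$. For a coherent sheaf $V$ define
$$h_\bw(V)=\max_{f:F\to V}\chi(F\te \bw).$$
The maximum is taken over the maps $f$ of coherent sheaves such that every nonzero torsion-free quotient of $F$ has slope $>\beta$, while $\ker f$ is torsion-free and all its nonzero subsheaves have slope $\leq\beta$. We will see that the maximum exists. The formula we study is
\begin{equation}\label{eq-main}
h^0(V\te W)=m\,h_\bw(V)\quad\text{and}\quad h^2(V\te W)=m\,h_{\bw^D}(V^*)
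\end{equation}
for a general $W\in M(m\bw)$. The remaining number $h^1(V\te W)$ is then determined by Riemann--Roch. A flat family of sheaves $V_s$ over a smooth variety $S$ is \emph{complete} if all its Kodaira--Spencer maps $T_sS\to\Ext^1(V_s,V_s)$ are surjective.

\begin{theorem}\label{thm-main}
Let $\bw$ be the Chern character of a stable sheaf of positive rank on $\PP^2$, and let $m$ be admissible.
\begin{enumerate}
\item Formula \eqref{eq-main} holds for every coherent sheaf $V$ with $\ext^1(V,V)<m$.
\item It holds for every coherent sheaf $V$ with $h^1(V(j))<m$ for all $j\in\ZZ$.
\item In any complete family of coherent sheaves, the locus where \eqref{eq-main} fails is constructible and has codimension at least $m$. In particular, this is true in the stable locus of every moduli space $M(\bv)$.
\end{enumerate}
\end{theorem}

\begin{remark}
None of the bounds depends on $\bw$. Part (1) applies to every stable sheaf in $M(\bv)$ once $m>\dim M(\bv)$. Part (2) applies to the ideal sheaf of every zero-dimensional scheme of length less than $m$. The setting of \cite{CHK} is the first case of part (3): a general $V$ satisfies \eqref{eq-main} for each admissible $m$, including $m=1$. Since \eqref{eq-main} is linear in $m$, the explicit answers in \cite[Theorem 1.2]{CHK} therefore hold without passing to a multiple.
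\end{remark}

\subsection{Bridgeland stability and theta divisors}
The character $\bw$ determines a Bridgeland stability condition $\sigma_\bw$, located at the point $(\beta,\sqrt{2\Delta+1/4})$ of the usual upper half-plane (see \S\ref{ss-tilt}). If the sheaf $V$ lies in its heart and has Harder--Narasimhan factors $V_1,\dots,V_n$, then
$$h_\bw(V)=\sum_i\max\{\chi(V_i\te\bw),0\}.$$
So, whenever the theorem applies, $V\te W$ has two nonzero cohomology groups exactly when two of the numbers $\chi(V_i\te \bw)$ have opposite signs. When $\chi(V\te\bw)=0$, we obtain the following statement about base loci.

\begin{corollary}\label{cor-theta}
Let $\bv$ be a character of positive rank with $\chi(\bv\te\bw)=0$ and $\mu(\bv)>\beta$, and let $m$ be admissible. In the stable locus of $M(\bv)$, let $B_m$ be the intersection of the loci $\{V:H^0(V\te W)\neq0\}$ over all semistable bundles $W$ of character $m\bw$. Then $B_m$ is the union of the locus of $\sigma_\bw$-unstable sheaves and a set of codimension at least $m$.
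\end{corollary}

\subsection{Bundles that require large multiples}
One would like \eqref{eq-main} to hold for all $V$ with $m=1$, or at least with some fixed $m$. This is false even for stable bundles.

\begin{theorem}\label{thm-example}
Let $\bw$ have rank $1$, slope $1$ and discriminant $2$. For every $m\geq2$ there is a stable bundle $V$ with $c_1(V)=0$ and $c_2(V)=\rk V\leq(m+1)(2m+1)$ such that $h_\bw(V)=0$, but $H^0(V\te W)\neq0$ for every semistable bundle $W$ of character $m\bw$.
\end{theorem}

These bundles have $\ext^1(V,V)=(\rk V)^2+1$. Hence the best threshold for $m$ in terms of $e=\ext^1(V,V)$ grows at least like a constant times $e^{1/4}$, and at most like $e$. We do not determine the exact exponent, and we do not claim that the codimension in Theorem \ref{thm-main}(3) is optimal.

\subsection{Earlier work and methods}
For quivers, Schofield \cite{Schofield} proved a formula like \eqref{eq-main} when both representations are general, and Crawley-Boevey \cite{CB} proved it asymptotically when one is fixed. Fei \cite{Fei} proved it for a fixed module over any finite-dimensional algebra, after passing to an unspecified multiple. Our Proposition \ref{prop-asymptotic} is the counterpart of Fei's theorem for sheaves. The new content of Theorem \ref{thm-main} is the control of the multiple.

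Sums over Harder--Narasimhan factors such as $h_\bw$ appear in the Chern degree functions of Lahoz and Rojas \cite{LR}, who identify them with cohomological rank functions on abelian surfaces. On $\PP^2$, Bridgeland walls were related to interpolation for monomial schemes in \cite{CH} and to stable base loci in \cite{LZ}.

Multiples that work for all semistable objects at once are known for bundles on curves \cite{PR,Linear}, for quivers \cite{BDF}, and for spaces of matrices \cite{DM,Iwamasa}. Part (2) of Theorem \ref{thm-main} is an application of a bound of the last kind, and Theorem \ref{thm-example} adapts an example of Derksen and Makam \cite{DM}. We know of no earlier estimate like part (3).

Parts (1) and (3) come from one inequality. Suppose that $V$ is general in a locus of codimension $c$, that $h^0(V\te W)=h$, and that $V\te W(-3)$ has no sections. The cone of a general map $\phi:W^*\to V$ has a filtration such that the deformations of $\phi$ preserving it are unobstructed. By deforming $\phi^{\oplus N}$, we show that $h^0(V\te W')\geq N(h-c)$ for a general bundle $W'$ of character $N\ch W$. Thus $h$ exceeds its asymptotic value by at most $c$. The excess is divisible by $m$, by the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, so it vanishes if $m>c$. The idea of studying a general map is taken from \cite{Schofield}, and the unobstructedness of filtered sheaves on $\PP^2$ goes back to \cite{DLP}.

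\subsection*{Organization of the paper}
Section \ref{sec-prelim} collects background on moduli spaces, tilted hearts and spaces of matrices. In \S\ref{sec-asymptotic} we prove the formula for an unspecified multiple. We attach a codimension to every object of the derived category in \S\ref{sec-codim}, and prove the main inequality in \S\ref{sec-cone}. Theorem \ref{thm-main} is proved in \S\ref{sec-proof} and Theorem \ref{thm-example} in \S\ref{sec-example}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\bw$, $\mu$, $\Delta$ and $\beta$ are as in the introduction. For $A\in D^b(\PP^2)$ we write $H^i(A)$ for hypercohomology, $\cH^i(A)$ for the cohomology sheaves, and $A^\vee$ for the derived dual. We put
$$\theta(A)=\chi(A\te\bw).$$

\subsection{General bundles}
We use the following facts from \cite{DLP,HL,LePotier}. The stack $\cM(m\bw)$ of semistable sheaves is smooth and irreducible, being open in the stack of prioritary sheaves. If $\bw$ is the character of an exceptional bundle $E$, its only member is $E^{\oplus m}$. Otherwise its general member is stable, and is locally free if the rank is at least $2$. The character $\bw^D$ is again that of a stable sheaf. Since duality preserves prioritary bundles, $W^D=W^*(-3)$ is general in $\cM(m\bw^D)$ when $W$ is a general bundle in $\cM(m\bw)$.

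The next lemma is the familiar Gaeta resolution.

\begin{lemma}\label{lem-gaeta}
There are direct sums of line bundles $P_1$ and $P_0$, depending only on $\bw$, such that for each admissible $m$ the general $W\in\cM(m\bw)$ has a resolution
$$0\to P_1\te\CC^m\to P_0\te\CC^m\to W\to0.$$
\end{lemma}

\begin{proof}
After twisting, assume that $0$ is the least integer $j$ with $\mu+j\geq0$ and $\chi(\bw(j))>0$. By \cite[Theorem 1.6]{CHK}, which has no divisibility hypothesis, the tensor product of a general stable bundle with an exceptional bundle has at most one nonzero cohomology group. Together with semistability, this shows that $W$ has only $H^0$, that $W(-1)$ has only $H^1$, and that $W\te\Omega(1)$ has only $H^0$ or only $H^1$. Beilinson's theorem \cite{Beilinson} gives the resolution, with
$$P_1=\OO(-2)^{-\chi(\bw(-1))}\oplus\OO(-1)^{\max\{b,0\}},\qquad P_0=\OO(-1)^{\max\{-b,0\}}\oplus\OO^{\chi(\bw)},$$
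where $b=\chi(\bw\te\Omega(1))$.
\end{proof}

\subsection{Tilted hearts}\label{ss-tilt}
For a rational number $\gamma$, let $\cT_\gamma$ consist of the sheaves all of whose nonzero torsion-free quotients have slope $>\gamma$. Let $\cF_\gamma$ consist of the torsion-free sheaves all of whose nonzero subsheaves have slope $\leq\gamma$. The extension closure $\cA_\gamma=\langle\cF_\gamma[1],\cT_\gamma\rangle$ is the heart of a bounded t-structure, whose cohomology functors we denote by $\cH^i_\gamma$. It is a noetherian category, and $\ch_1^\gamma=\ch_1-\gamma\rk$ is nonnegative on it. See \cite[\S6]{MS} for these facts and those in the next paragraph.

For $\gamma=\beta$, Riemann--Roch gives
$$\theta=\rk(\bw)\Big(\ch_2^\beta-\frac{\alpha^2}{2}\rk\Big),\qquad \alpha^2=2\Delta+\frac14,$$
where $\ch^\beta=e^{-\beta H}\ch$ and $H$ is the class of a line. Thus $\sigma_\bw=(\cA_\beta,-\theta+i\ch_1^\beta)$ is a Bridgeland stability condition. In particular, nonzero objects of $\cA_\beta$ with $\ch_1^\beta=0$ have $\theta>0$, and Harder--Narasimhan filtrations exist for the slope $\theta/\ch_1^\beta$. Collecting the factors with $\theta>0$, we find in each $A\in\cA_\beta$ a subobject $A^+$ such that
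\begin{equation}\label{eq-plus}
\begin{gathered}
\theta>0\text{ on all nonzero quotients of }A^+,\\
\theta\leq0\text{ on all subobjects of }A/A^+.
\end{gathered}
\end{equation}
It maximizes $\theta$ among the subobjects of $A$.

Let $V$ be a sheaf and let $V_{>\beta}$ be its largest subsheaf in $\cT_\beta$. The maps $F\to V$ in the definition of $h_\bw(V)$ are exactly the subobjects of $V_{>\beta}$ in $\cA_\beta$. Hence $h_\bw(V)=\theta((V_{>\beta})^+)$.

\begin{lemma}\label{lem-range}
Let $W$ be a semistable bundle of slope $\mu$, and let $-\mu-3<\gamma<-\mu$. Then $W^*\in\cA_\gamma$, and $H^i(A\te W)=0$ for all $A\in\cA_\gamma$ and $i\neq0,1$.
\end{lemma}

\begin{proof}
We have $W^*\in\cT_\gamma$ and $W^D\in\cF_\gamma$. So $H^2(T\te W)=\Hom(T,W^D)^*=0$ for $T\in\cT_\gamma$, and $H^0(F\te W)=\Hom(W^*,F)=0$ for $F\in\cF_\gamma$.
\end{proof}

\subsection{Spaces of matrices}
Let $A$ and $B$ be finite-dimensional vector spaces and let $\cX\subset\Hom(A,B)$ be a linear subspace. Let $\nu_m$ be the least dimension of the kernel of an element of $\cX\te\Mat_m(\CC)$ acting on $A\te\CC^m$. The first part of the next lemma is the regularity lemma of \cite{IQS}. The second is a special case of a recent theorem of Iwamasa \cite{Iwamasa} on spaces spanned by matrices of small rank. We include a proof of both.

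\begin{lemma}\label{lem-matrix}
\begin{enumerate}
\item The number $\nu_m$ is divisible by $m$.
\item Suppose that $A=\bigoplus A_s$ and $\cX=\bigoplus\cX_s$ with $\cX_s\subset\Hom(A_s,B)$. If $\dim A_s<m$ for all $s$, then $\nu_m/m\leq\nu_n/n$ for all $n\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_\ell$ span $\cX$, with $\ell\geq2$. In case (2), choose each $b_i$ in some $\cX_s$. Let $x_1,\dots,x_\ell$ be $m\times m$ matrices of independent indeterminates. By Amitsur's theorem they generate a division algebra $\Lambda$ of dimension $m^2$ over its center $K$ (see \cite[\S3.2]{Rowen}). Let $H$ be the kernel of the right $\Lambda$-linear map
$$L=\sum b_i\te x_i:A\te\Lambda\to B\te\Lambda.$$
Extending scalars from $K$ to the field generated by the indeterminates gives $\nu_m=m\dim_\Lambda H$. This proves (1).

For (2), we first claim that a nonzero map $f:\Lambda\to\Lambda$ of the form $f(y)=\sum_{a=1}^kg_ayu_a$ has $K$-rank at least $m^2/k$. The maps $y\mapsto f(xy)$, for $x\in\Lambda$, lie in the left $\Lambda$-span of the $k$ maps $y\mapsto yu_a$. So they are all left $\Lambda$-linear combinations of at most $k$ of them. These have no common kernel, and each has rank at most that of $f$. The claim follows.

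The sub-bimodule of $A_s\te\Lambda$ generated by the projection of $H$ has the form $T_s\te_K\Lambda$ for a subspace $T_s\subset A_s\te K$. Put $T=\bigoplus T_s$ and $T'=\sum b_i(T)$. Then $T'\te_K\Lambda$ is additively generated by the elements $(b_i\te y)\phi$ with $y\in\Lambda$ and $\phi\in H$. Differentiating the indeterminates gives a derivation $\partial$ of $\Lambda$ which sends $x_i$ to $y$ and kills the other $x_j$. It preserves $K$. Applying it to $L\phi=0$ gives
$$(b_i\te y)\phi=-L(\partial\phi).$$
So $T'\te_K\Lambda$ lies in the image of $L$, and $L^{-1}$ induces a right $\Lambda$-linear map $G:T'\te_K\Lambda\to((A\te K)/T)\te_K\Lambda$.

Fix $b_i\in\cX_{s'}$, an element $\phi\in H$, and a linear form $\lambda$ on some $(A_s\te K)/T_s$. Write the components of $\phi$ as $\phi_s=\sum_at_{s,a}\te u_{s,a}$, where the $t_{s,a}$ are a basis of $T_s$. Consider
$$f(y)=\lambda G((b_i\te y)\phi)=-\lambda(\partial\phi_s).$$
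The first expression has the form $\sum_ag_ayu_{s',a}$, with fewer than $m$ terms. The second equals $-\sum_a\lambda(\partial t_{s,a})u_{s,a}$, so $f$ has rank less than $m$. By the claim, $f=0$. Therefore $G=0$, so $L$ maps $T\te_K\Lambda$ onto $T'\te_K\Lambda$ and $\dim_\Lambda H=\dim T-\dim T'$. Every element of $\cX\te\Mat_n(\CC)$ maps $T^{\oplus n}$ into $(T')^{\oplus n}$, so $\nu_n\geq n\dim_\Lambda H$.
\end{proof}

\section{The asymptotic formula}\label{sec-asymptotic}

For $A\in D^b(\PP^2)$ and admissible $m$, put
$$\eta_m(A)=\frac1m\min_W h^0(A\te W),\qquad \eta(A)=\inf_m\eta_m(A),$$
where $W$ runs over the semistable bundles of character $m\bw$. The minimum is attained by a general $W$. Taking direct sums shows that $\eta_{km}(A)\leq\eta_m(A)$.

\begin{lemma}\label{lem-integer}
The numbers $\eta_m(A)$ are integers. In particular, $\eta(A)=\eta_m(A)$ for some $m$. If $V$ is a sheaf and $h^1(V(j))<m$ for all $j$, then $\eta_m(V)=\eta(V)$.
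\end{lemma}

\begin{proof}
By Lemma \ref{lem-gaeta} we may compute $\eta_m(A)$ from a general element of $\Hom(P_1,P_0)\te\Mat_m(\CC)$. It induces maps
$$\rho_i:H^i(A\te P_1)\te\CC^m\to H^i(A\te P_0)\te\CC^m,$$
and $m\eta_m(A)=\dim\operatorname{coker}\rho_0+\dim\ker\rho_1$. Both terms are divisible by $m$ by Lemma \ref{lem-matrix}(1). If $A=V$ is a sheaf, then $\rho_0$ is injective. Lemma \ref{lem-matrix}(2) then applies to $\rho_1$, with the decomposition of $H^1(V\te P_1)$ given by the line bundle summands of $P_1$.
\end{proof}

The proof of the next result is a sheaf-theoretic version of the Wong sequence argument of \cite{IKQS}.

\begin{proposition}\label{prop-asymptotic}
Let $-\mu-3<\gamma<-\mu$ and $A\in\cA_\gamma$. Then
$$\eta(A)=\max\{\theta(F):F\subset A\text{ in }\cA_\gamma\}.$$
In particular, $\eta(V)=h_\bw(V)$ for every sheaf $V$.
\end{proposition}

\begin{proof}
For $F\subset A$, Lemma \ref{lem-range} gives $h^0(A\te W)\geq h^0(F\te W)\geq\chi(F\te W)$. Hence $\eta(A)\geq\theta(F)$.

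Conversely, choose $m$ and a semistable bundle $W$ of character $m\bw$ with $h^0(A\te W)=m\eta(A)$. Let $U=W^*$, and let $\cE$ be the class of iterated extensions of copies of $U$. If $U'\in\cE$ has $\ell$ factors, then $\hom(U',A)\leq\ell\hom(U,A)$. The dual of $U'$ is semistable, so equality holds by the choice of $W$. Therefore $\Hom(-,A)$ is exact on short exact sequences in $\cE$.

Since $\cA_\gamma$ is noetherian and $\cE$ is closed under direct sums, there is a map $f:U'\to A$ with $U'\in\cE$ whose image $F$ contains the images of all such maps. We claim that $\Ext^1(U,F)=0$. By Lemma \ref{lem-range} we have $\Ext^2(U,\ker f)=0$, so any $\xi\in\Ext^1(U,F)$ is the pushout along $f$ of an extension $0\to U'\to U''\to U\to0$. By exactness $f$ extends to $U''$, and the extension again has image in $F$. Thus $\xi=0$. It follows that
$$m\eta(A)=\hom(U,A)=\hom(U,F)=m\theta(F).$$
The last assertion holds because $H^0(V\te W)=H^0(V_{>\beta}\te W)$.
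\end{proof}

\begin{definition}
Let $\cC$ be the class of objects of $D^b(\PP^2)$ isomorphic to a complex of vector bundles $E_1\to E_0$ in degrees $-1$ and $0$. Let $\cC_\gamma$ consist of the $Q\in\cC$ with $\cH^{-1}(Q)\in\cF_\gamma$.
\end{definition}

An object $Q$ lies in $\cC$ if and only if $\Ext^i(Q,\OO_p)=0$ for all points $p$ and all $i\neq0,1$. So $\cC$ is closed under extensions and under $Q\mapsto Q^\vee[1]$. By Serre duality, an object $Q\in\cA_\gamma$ lies in $\cC_\gamma$ as soon as $\Hom(\OO_p,Q)=0$ for all $p$.

If $Q\in\cC_\gamma$, then $\cH^i_\gamma(Q)=0$ for $i<0$, and hence
\begin{equation}\label{eq-truncate}
\Hom(A,Q)=\Hom(A,\cH^0_\gamma(Q))\quad\text{for all }A\in\cA_\gamma.
\end{equation}

\begin{corollary}\label{cor-monotone}
If $Q\in\cC_\beta$, then $Q(-1)\in\cC_\beta$ and $\eta(Q(-1))\leq\eta(Q)$.
\end{corollary}

\begin{proof}
The first statement is clear. Take $\gamma=-\mu-1$. Then $Q\in\cC_\gamma$, and Proposition \ref{prop-asymptotic} applies in $\cA_\gamma$ to both $\bw$ and $\bw(-1)$. By \eqref{eq-truncate}, the numbers $\eta(Q)$ and $\eta(Q(-1))$ are the maxima of $\chi(F\te\bw)$ and $\chi(F\te\bw(-1))$ over the subobjects $F$ of $\cH^0_\gamma(Q)$. The result follows from
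\[
\chi(F\te\bw)-\chi(F\te\bw(-1))=\rk(\bw)\ch_1^\gamma(F)\geq0.\qedhere
\]
\end{proof}

\section{The codimension of an object}\label{sec-codim}

In this section we measure how special an object of $D^b(\PP^2)$ is. Using derivations of $\CC$ allows us to do so without a moduli space.

\subsection{Models and derivations}
By \cite{Beilinson}, $D^b(\PP^2)$ is equivalent to the homotopy category of bounded complexes whose terms are finite direct sums of $\OO(-1)$, $\OO$ and $\OO(1)$. We call such a complex a \emph{model} of the corresponding object. For models $A$ and $A'$, the complex $\Hom^\bullet(A,A')$ is finite-dimensional and computes the groups $\Ext^i(A,A')$. A \emph{filtration} of an object $Y$ is a sequence of maps $0=Y_{\leq0}\to Y_{\leq1}\to\dots\to Y_{\leq n}=Y$. Its \emph{factors} are the cones $Y_1,\dots,Y_n$ of these maps. Taking iterated cones gives a model $\bigoplus Y_i$ of $Y$ with block upper triangular differential.

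The differential $d$ of a model $A$ is a matrix of polynomials. A derivation $\partial$ of the field $\CC$ acts on their coefficients. Differentiating $d^2=0$ shows that $\partial d$ is a cocycle, and we put
$$\kappa_\partial(A)=[\partial d]\in\Ext^1(A,A).$$
If $f:A\to A'$ is a chain map, then differentiating $d'f=fd$ shows that $\kappa_\partial(A')f=f\kappa_\partial(A)$. So $\kappa_\partial(A)$ is independent of the model. It is $\CC$-linear in $\partial$.

\begin{definition}
The \emph{codimension} $c(A)$ is the codimension in $\Ext^1(A,A)$ of the subspace of all classes $\kappa_\partial(A)$.
\end{definition}

Clearly $c(A)\leq\ext^1(A,A)$. Duals and shifts of models are models, so $c(A^\vee)=c(A[1])=c(A)$. The next lemma explains the name.

\begin{lemma}\label{lem-family}
Consider a complete family of sheaves $V_s$ over a smooth variety $S$, defined over a countable algebraically closed subfield $k\subset\CC$. Let $s\in S(\CC)$, and let $Z$ be the smallest closed $k$-subvariety containing $s$. Then the classes $\kappa_\partial(V_s)$ with $\partial|_k=0$ form a subspace of codimension at most $\operatorname{codim}Z$ in $\Ext^1(V_s,V_s)$.
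\end{lemma}

\begin{proof}
By the relative form of Beilinson's theorem, the family has a model near $s$ whose coefficients are regular functions defined over $k$. Up to sign, the Kodaira--Spencer map sends a tangent vector $v$ to the class of $v(d)$. A derivation $\partial$ vanishing on $k$ defines the tangent vector $f\mapsto\partial(f(s))$, whose image is therefore $\kappa_\partial(V_s)$. The field $k(s)$ has transcendence degree $\dim Z$ over $k$, so these vectors form a subspace of $T_sS$ of dimension $\dim Z$. The Kodaira--Spencer map is surjective, and the lemma follows.
\end{proof}

\subsection{Passing to subobjects and quotients}

\begin{lemma}\label{lem-split}
Let $F\to A\to Q\to F[1]$ be a triangle with $\Hom(F,Q)=0$ and $\Hom(F,Q(-3))=0$. Then $c(F)+c(Q)\leq c(A)$.
\end{lemma}

\begin{proof}
Choose a model $A=F\oplus Q$ with triangular differential $d$, and let $\cB\subset\End^\bullet(A)$ be the subcomplex of maps preserving $F$. Every $\partial d$ lies in $\cB$. Since $\Hom(F,Q)=0$, the map $H^1(\cB)\to\Ext^1(A,A)$ is injective. So the classes $[\partial d]$ have codimension at most $c(A)$ in $H^1(\cB)$. By Serre duality $\Ext^2(Q,F)=0$, so $H^1(\cB)$ surjects onto $\Ext^1(F,F)\oplus\Ext^1(Q,Q)$. This surjection sends $[\partial d]$ to $(\kappa_\partial(F),\kappa_\partial(Q))$.
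\end{proof}

\section{The cone of a general section}\label{sec-cone}

This section contains the main step of the proof. We bound the failure of the asymptotic formula by the codimension.

\subsection{Filtrations of two-term complexes}

\begin{lemma}\label{lem-filtration}
Every $Y\in\cC$ has a filtration whose factors $Y_1,\dots,Y_n$ satisfy
\begin{align*}
\Ext^p(Y_i,Y_j)&=0\quad\text{for }i<j\text{ and }p\leq0,\\
\Ext^p(Y_j,Y_i)&=0\quad\text{for }i\leq j\text{ and }p\geq2.
\end{align*}
\end{lemma}

\begin{proof}
By Serre duality, the second condition says that $\Ext^p(Y_i,Y_j(-3))=0$ for $i\leq j$ and $p\leq0$.

Write $Y=[E_1\xrightarrow{f}E_0]$. Let $I_1$ be the double dual of the image of $f$, and let $I_0$ be the saturation of the image in $E_0$. Both are vector bundles, and $f$ factors as $E_1\to I_1\to I_0\to E_0$. This gives a filtration of $Y$ with factors
$$[E_1\to I_1],\qquad R=I_0/I_1,\qquad C=E_0/I_0,$$
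in this order. The sheaf $R$ is zero or pure of dimension one, and $C$ is torsion-free. The sheaf $G=E_1^*/I_1^*$ embeds in $(\ker f)^*$, so it is torsion-free, and the first factor is $G^\vee[1]$.

Refine this filtration by the Gieseker Harder--Narasimhan filtrations of $R$ and $C$, and by the dual of that of $G$. For two factors which are both sheaves, the required vanishings follow from semistability and from the absence of maps from torsion sheaves to torsion-free sheaves. For two factors of $G^\vee[1]$, they follow by duality from the same statements for $G$.

It remains to compare a factor $G_i^\vee[1]$, where $G_i$ is torsion-free, with a sheaf $T$ that has no zero-dimensional subsheaves. The sheaf $G_i$ has a locally free resolution $0\to E'\to E''\to G_i\to0$. Hence $\mathcal{T}\!or_1(G_i,T)$ is a subsheaf of $E'\te T$. It has finite support, so it vanishes. Therefore $\Ext^p(G_i^\vee[1],T)=H^{p-1}(G_i\te T)=0$ for $p\leq0$. Apply this with $T=Y_j$ and $T=Y_j(-3)$.
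\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{prop-key}
Let $Q\in\cC_\beta$ and let $m$ be admissible. If $\eta_m(Q(-3))=0$, then
$$m\,\eta_m(Q)\leq m\,\eta(Q)+c(Q).$$
\end{proposition}

\begin{proof}
Put $h=m\eta_m(Q)$ and $c=c(Q)$.

\emph{Step 1: general choices.} Take a complete family of semistable bundles $W$ of character $m\bw$ with $h^0(Q\te W)=h$ and $H^0(Q(-3)\te W)=0$. Let $k$ be a countable algebraically closed field over which this family and a model of $Q$ are defined. Let $W$ correspond to a point that lies on no proper $k$-subvariety, and put $U=W^*$. Then
\begin{equation}\label{eq-choices}
\Ext^{-1}(U,Q)=0,\qquad\hom(U,Q)=h,\qquad\Ext^2(Q,U)=0.
\end{equation}
The first equality holds because $Q\in\cC_\beta$, and the last by Serre duality.

Derivations vanishing on $k$ have $\kappa_\partial(Q)=0$. By Lemma \ref{lem-family}, applied to the dual family, their classes $\kappa_\partial(U)$ fill $\Ext^1(U,U)$. Consequently, as $\partial$ runs over all derivations, the pairs $(\kappa_\partial(Q),\kappa_\partial(U))$ form a subspace of codimension $c$ in $\Ext^1(Q,Q)\oplus\Ext^1(U,U)$.

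Choose models of $U$ and $Q$, and chain maps $\phi_1,\dots,\phi_h$ representing a basis of $\Hom(U,Q)$. All of these are defined over a countable field $k'$. Let $t_1,\dots,t_h\in\CC$ be algebraically independent over $k'$, put $\phi=\sum t_a\phi_a$, and form the triangle
$$U\xrightarrow{\ \phi\ }Q\xrightarrow{\ \pi\ }Y\xrightarrow{\ \delta\ }U[1].$$
Then $Y\in\cC$. Extend the $k'$-derivation $\partial/\partial t_a$ to $\CC$ and apply it to the differential of the mapping cone. The resulting class is $\pm\pi\phi_a\delta$. Hence
\begin{equation}\label{eq-generic}
\text{for each }\psi\in\Hom(U,Q)\text{ there is a }\partial\text{ with }\pi\psi\delta=\kappa_\partial(Y).
\end{equation}

\emph{Step 2: an auxiliary complex.} Filter $Y$ as in Lemma \ref{lem-filtration}. We now represent the triangle by a new model
$$Q=U\oplus Y_1\oplus\dots\oplus Y_n$$
with block upper triangular differential $d$. Thus $U$ is the first step of a filtration of $Q$ by subcomplexes, and $Y=Q/U$.

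Let $\End_-(Y)\subset\End^\bullet(Y)$ be the subcomplex of maps preserving the filtration, and let $\End_+(Y)$ be the quotient. The first is built from the complexes $\Hom^\bullet(Y_j,Y_i)$ with $i\leq j$, and the second from the $\Hom^\bullet(Y_i,Y_j)$ with $i<j$. By Lemma \ref{lem-filtration},
\begin{equation}\label{eq-pm}
H^2(\End_-(Y))=0\quad\text{and}\quad H^p(\End_+(Y))=0\text{ for }p\leq0.
\end{equation}
Let $\cB\subset\End^\bullet(Q)$ be the subalgebra of maps preserving the filtration of $Q$. Let $\cJ\subset\cB$ consist of the maps that vanish on $U$, so that $\cB/\cJ=\End^\bullet(U)$. Put $\cL=\End^\bullet(Q)/\cJ$. We have exact sequences of complexes
\begin{gather}
0\to\Hom^\bullet(Q,U)\to\cB\to\End_-(Y)\to0,\label{eq-seq1}\\
0\to\cB\to\End^\bullet(Q)\oplus\End^\bullet(U)\to\cL\to0,\label{eq-seq2}\\
0\to\End_+(Y)\to\cL\to\Hom^\bullet(U,Q)\to0.\label{eq-seq3}
\end{gather}

By \eqref{eq-choices}, \eqref{eq-pm} and \eqref{eq-seq1}, we have $H^2(\cB)=0$. Each $\partial d$ is a cocycle in $\cB$, and its class maps to $(\kappa_\partial(Q),\kappa_\partial(U))$ in \eqref{eq-seq2}. By Step 1, it follows that $H^1(\cB)\to\Ext^1(U,U)$ is surjective and that $h^1(\cL)\leq c$.

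Up to sign, the connecting map $\Hom(U,Q)\to H^1(\End_+(Y))$ of \eqref{eq-seq3} sends $\psi$ to the image of $\pi\psi\delta$. This image is zero by \eqref{eq-generic}, because every $\kappa_\partial(Y)$ is represented by a block upper triangular matrix. Using \eqref{eq-choices} and \eqref{eq-pm} again, we conclude that
\begin{equation}\label{eq-L}
h^{-1}(\cL)=0,\qquad h^0(\cL)=h,\qquad h^1(\cL)\leq c.
\end{equation}

\emph{Step 3: deforming a direct sum.} Choose $N$ with $\eta_N(Q)=\eta(Q)$, so that also $\eta_{Nm}(Q)=\eta(Q)$. Let $\cB_N=\cB\te\Mat_N(\CC)$, with differential given by $d_0=d\te1$, and let
$$X=\{d'\in\cB_N^1:(d')^2=0\}.$$
We claim that $X$ is smooth at $d_0$, with tangent space the space of $1$-cocycles of $\cB_N$. Let $q$ be a projection of $\cB_N^2$ onto the space of $2$-cocycles. Since $H^2(\cB_N)=0$, the equation $q((d')^2)=0$ defines a scheme which is smooth at $d_0$ and has this tangent space. On it, $(d')^2$ lies in $\ker q$ and is killed by $[d',-]$. This operator is injective on $\ker q$ for $d'$ near $d_0$. So $(d')^2=0$ near $d_0$, and the claim follows.

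A point $d'\in X$ gives a filtered complex $Q'$ with first step $U'$ and quotient $Y'$. Near $d_0$, the complex $U'$ represents the dual of a semistable bundle $W'$ of character $Nm\bw$. The Kodaira--Spencer map of the family $U'$ at $d_0$ is surjective, because $H^1(\cB)\te\Mat_N(\CC)$ surjects onto $\Ext^1(U,U)\te\Mat_N(\CC)$. The map to the smooth irreducible stack $\cM(Nm\bw)$ is therefore smooth at $d_0$. Hence for general $d'$ near $d_0$ we have
\begin{equation}\label{eq-upper}
\hom(U',Q)=Nm\,\eta(Q).
\end{equation}

\emph{Step 4: the sections that survive.} Let $\cL'$ be the quotient of $\Hom^\bullet(Q',Q)$ by the subcomplex of maps that respect the filtrations and vanish on $U'$. Note that the target $Q$ is not deformed. As a graded vector space $\cL'$ does not depend on $d'$, and at $d_0$ it is the complex $\cL^{\oplus N}$. Near $d_0$ the ranks of its differentials can only go up. The rank in degree $0$ goes up by at most $Nh^1(\cL)$, and the rank in degree $-1$ by at most $Nh^{-1}(\cL)$. So \eqref{eq-L} gives
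$$h^0(\cL')\geq N(h-c).$$
As in \eqref{eq-seq3}, the kernel of the restriction $\cL'\to\Hom^\bullet(U',Q)$ is a deformation of $\End_+(Y)^{\oplus N}$. It has no $H^0$, by \eqref{eq-pm} and semicontinuity. Thus $H^0(\cL')$ injects into $\Hom(U',Q)$. Comparing with \eqref{eq-upper} gives $Nm\,\eta(Q)\geq N(h-c)$.
\end{proof}

The hypothesis on $Q(-3)$ can now be removed by induction.

\begin{corollary}\label{cor-vanishing}
Let $Q\in\cC_\beta$ satisfy $\eta(Q)=0$. Then $\eta_m(Q)=0$ for every admissible $m>c(Q)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor-monotone}, $\eta(Q(-j))=0$ for all $j\geq0$. Write $Q=[E_1\to E_0]$ and fix a semistable bundle $W$ of character $m\bw$. For $j\gg0$, both $H^0(E_0\te W(-j))$ and $H^1(E_1\te W(-j))$ vanish, so $\eta_m(Q(-j))=0$.

Suppose that $j\geq0$ and $\eta_m(Q(-j-3))=0$. Since $Q\in\cC_{\beta+j}$, we can apply Proposition \ref{prop-key} to $Q$ and the character $\bw(-j)$. It gives
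$$m\,\eta_m(Q(-j))\leq c(Q)<m.$$
By Lemma \ref{lem-integer}, $\eta_m(Q(-j))=0$. Descending induction on $j$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proposition}\label{prop-sheaf}
Let $V$ be a coherent sheaf. Then $\eta_m(V)=\eta(V)$ for every admissible $m>c(V)$.
\end{proposition}

\begin{proof}
Let $V_0$ be the largest zero-dimensional subsheaf of $V$. Replacing $V$ by $V/V_0$ lowers every $\eta_m(V)$ by $\theta(V_0)$. Replacing $V$ by $V_{>\beta}$ does not change $\eta_m(V)$. By Lemma \ref{lem-split}, neither operation increases $c(V)$. So we may assume that $V\in\cT_\beta$ and that $\Hom(\OO_p,V)=0$ for all $p$.

Let $F=V^+$ be as in \eqref{eq-plus}, and let $Q=V/F$ in $\cA_\beta$. Then $F$ is a sheaf in $\cT_\beta$ with $\Hom(\OO_p,F)=0$, so $F\in\cC$. The image of a nonzero map $\OO_p\to Q$ would have $\ch_1^\beta=0$, hence $\theta>0$, contrary to \eqref{eq-plus}. So $Q\in\cC_\beta$. Proposition \ref{prop-asymptotic} gives
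$$\eta(Q)=0\quad\text{and}\quad\eta(F)=\theta(F)=\eta(V).$$

By \eqref{eq-plus} we have $\Hom(F,Q)=0$. Corollary \ref{cor-monotone} gives $\eta(Q(-3))=0$, so $\theta\leq0$ on all subobjects of $\cH^0_\beta(Q(-3))$. Now \eqref{eq-plus} and \eqref{eq-truncate} show that $\Hom(F,Q(-3))=0$ as well. By Lemma \ref{lem-split}, both $c(F)$ and $c(Q)$ are less than $m$.

Let $W\in\cM(m\bw)$ be general. Corollary \ref{cor-vanishing} gives $H^0(Q\te W)=0$. To treat $F$, put $F'=F^\vee[1]$. Then $\cH^{-1}(F')=F^*$ lies in $\cF_{-\beta}$, so $F'\in\cC_{-\beta}$, and $-\beta=-\mu(\bw^D)-\frac32$. For every bundle $E$, Serre duality gives
$$H^0(F'\te E^D)=H^1(F\te E)^*.$$
Since $\eta(F)=\theta(F)$, this space vanishes when $E$ is a general semistable bundle whose character is a suitable multiple of $\bw$. We may therefore apply Corollary \ref{cor-vanishing} to $F'$ and $\bw^D$, and we obtain $H^1(F\te W)=0$. Finally,
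\[
h^0(V\te W)=h^0(F\te W)=m\theta(F)=m\eta(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-asymptotic}, the first equality in \eqref{eq-main} says that $\eta_m(V)=\eta(V)$. Since
$$H^2(V\te W)^*=\Hom(V,W^D)=H^0(V^*\te W^D),$$
the second equality is the first one for $V^*$ and $\bw^D$. We compare $V^*$ with $V$. Let $T$ be the torsion subsheaf of $V$, and let $Z$ be the zero-dimensional cokernel of $V/T\to V^{**}$. Lemma \ref{lem-split} applies to the two triangles
$$T\to V\to V/T\to\cdot\qquad\text{and}\qquad Z[-1]\to V/T\to V^{**}\to\cdot,$$
so $c(V^*)=c(V^{**})\leq c(V)$. The same triangles give
$$h^1(V^*(-j-3))=h^1(V^{**}(j))\leq h^1(V(j)).$$

Part (2) now follows from Lemma \ref{lem-integer}. Proposition \ref{prop-sheaf} shows that \eqref{eq-main} holds whenever $m>c(V)$. This proves (1), because $c(V)\leq\ext^1(V,V)$.

For (3), consider a complete family over $S$, and let $\Sigma\subset S$ be the locus where \eqref{eq-main} fails. Choose an admissible $m'>\dim S$. By (1), the formula holds for $m'$ at every point of $S$. So $\Sigma$ is the locus where, for $i=0$ or $i=2$, the function
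$$s\mapsto\frac1n\min_{W}h^i(V_s\te W)\qquad(W\text{ a semistable bundle of character }n\bw)$$
takes different values for $n=m$ and $n=m'$. These functions are upper semicontinuous, so $\Sigma$ is constructible. Define the family over a countable algebraically closed field $k$. Each $s\in\Sigma$ has $c(V_s)\geq m$, so by Lemma \ref{lem-family} it lies on a $k$-subvariety of codimension at least $m$. There are only countably many such subvarieties. Hence $\Sigma$ has codimension at least $m$.

The stable locus of $M(\bv)$ is smooth and carries a complete universal family \'etale locally, so the last statement follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-theta}]
A stable sheaf $V$ of character $\bv$ lies in $\cA_\beta$ and has $\theta(V)=0$. So it is $\sigma_\bw$-unstable if and only if $h_\bw(V)>0$, and in that case $V\in B_m$ by Proposition \ref{prop-asymptotic}. Formula \eqref{eq-main} fails at every other point of $B_m$.
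\end{proof}

\section{Bundles that require large multiples}\label{sec-example}

In this section we prove Theorem \ref{thm-example}. Fix $m\geq2$ and put $n=(m+1)(2m+1)$. We start with a version in three variables of the Cayley--Hamilton example in \cite[\S4]{DM}.

\begin{lemma}\label{lem-pencil}
There are $n\times n$ matrices $A_0,A_1,A_2$ such that $\sum A_i\te X_i$ is singular for every triple $(X_i)$ of $m\times m$ matrices, and invertible for a general triple of $(m+1)\times(m+1)$ matrices.
\end{lemma}

\begin{proof}
It suffices to consider triples $(1,X,Y)$. Take vector unknowns $u_{ij}$ for $0\leq i,j\leq m$, and $v_{ij}$ for $0\leq i\leq m$ and $1\leq j\leq m$. Set $v_{i0}=v_{i,m+1}=0$. Let $A_0\te1+A_1\te X+A_2\te Y$ be the matrix of the system
\begin{align*}
u_{i+1,j}&=Xu_{ij}&&(0\leq i<m,\ 0\leq j\leq m),\\
v_{ij}&=Yu_{ij}+Xv_{i,j+1}&&(0\leq i,j\leq m).
\end{align*}
There are $n$ vector equations in $n$ vector unknowns. Elimination reduces them to
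$$\sum_{j=0}^mX^jYX^iu_{0j}=0\qquad(0\leq i\leq m).$$
If $X$ has size $m$ and characteristic polynomial $\sum c_jt^j$, then $u_{0j}=c_ju$ is a solution for every vector $u$.

In size $m+1$, let $X$ be diagonal with distinct entries $\lambda_a$, and let $Y$ have no zero entry. The powers $X^i$ span the diagonal matrices, so the equations become $Y_{ab}\sum_j\lambda_a^j(u_{0j})_b=0$ for all $a$ and $b$. By Vandermonde's determinant, the only solution is zero.
\end{proof}

We turn these matrices into a sheaf. The construction is a case of Dr\'ezet's correspondence between Kronecker modules and sheaves \cite{Drezet}, and we check the properties we need directly.

\begin{proof}[Proof of Theorem \ref{thm-example}]
Let $z_0,z_1,z_2$ be coordinates on $\PP^2$. The map $(A_0,A_1,A_2):\CC^n\to\CC^{3n}$ is injective by Lemma \ref{lem-pencil}. Let $B$ be its cokernel, and let $E$ be the cone of the composition
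$$\OO(-2)^n\xrightarrow{(z_0,z_1,z_2)}\OO(-1)^{3n}\to\OO(-1)\te B.$$
Then $E$ has rank $n$, degree $0$ and no cohomology. The twists $E(-2)$ and $E(-1)$ have only $H^1$. Since $(z_0,z_1,z_2):H^2(\OO(-4))\to H^2(\OO(-3))^3$ is an isomorphism, both groups are identified with $\CC^n$ in such a way that $z_i:H^1(E(-2))\to H^1(E(-1))$ is the matrix $A_i$.

We first show that $E$ is a semistable sheaf. For a general triple $(X_i)$ of size $m+1$, the cokernel of $\sum z_iX_i:\OO(-2)^{m+1}\to\OO(-1)^{m+1}$ is a line bundle $L$ on a smooth curve $\Gamma$, with $\chi(L)=0$. By Lemma \ref{lem-pencil}, the derived tensor product $E\te L$ has no cohomology. The derived restriction $E|_\Gamma$ is the direct sum of its shifted cohomology sheaves, so each of these has no cohomology after tensoring with $L$. The one in degree $-1$ is a subsheaf of $\OO_\Gamma(-2)^n$ of degree $0$, so it vanishes. The one in degree $0$ has no torsion and no subsheaf of positive degree. Hence $E$ is a sheaf which is locally free along $\Gamma$. It has projective dimension at most one, so it is torsion-free, and it is slope semistable because $E|_\Gamma$ is semistable. A subsheaf of slope $0$ has $h^0=h^2=0$, so it has $\chi\leq0$. Thus $E$ is semistable.

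Each Jordan--H\"older factor $V$ of $E$ has $c_1(V)=\chi(V)=0$, so $c_2(V)=\rk V$. By stability, $V$ has no cohomology, while $V(-2)$ and $V(-1)$ have only $H^1$, of dimension $\rk V$. So the filtration puts the $A_i$ in block triangular form with square diagonal blocks $A_i^V$. For every factor, $\sum A_i^V\te X_i$ is invertible for a general triple of size $m+1$. For some factor $V$, it is singular for all triples of size $m$. Such a factor cannot have rank $1$.

This $V$ is locally free. Otherwise there is a sheaf $V\subset V'\subset V^{**}$ with $V'/V=\OO_p$. It has $\chi(V')=1$ and $h^2(V')=0$, so it has a section. Then $I_p\subset V$, which contradicts stability.

For the given character $\bw$, Lemma \ref{lem-gaeta} holds with $P_1=\OO(-2)$ and $P_0=\OO(-1)\oplus\OO$. If the linear part of the resolution of $W$ is $\sum z_iX_i$, then
$$H^0(V\te W)=\ker\sum A_i^V\te X_i.$$
Therefore $\eta_m(V)>0$, while $h_\bw(V)=\eta(V)\leq\eta_{m+1}(V)=0$.
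\end{proof}

\end{document}
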